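\documentclass[11pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Add}{\textsc{Add}}
\newcommand{\Remove}{\textsc{Remove}}

\begin{document}

\title{Simpler Randomized Worst-Case Updates for Dynamic Subgraph Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nodes of a network fail and recover, and one wants to know which of the working nodes can still reach each other. Dynamic subgraph connectivity models this by a graph $G$ with $m$ edges and a changing set $S$ of active vertices. Duan and Zhang gave a randomized linear-space data structure for the problem with $\Ot(m^{3/4})$ worst-case update time and $\Ot(m^{1/4})$ query time. We give a simpler proof of their theorem. The active vertices are grouped greedily into connected clusters, and a vertex is deleted by dissolving its cluster and inserting the other members again. No spanning forest, Euler tour or dynamic connectivity structure is maintained. The proof is self-contained and uses only balanced search trees and pairwise independent hashing.
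\end{abstract}

\section{Introduction}

In dynamic subgraph connectivity we are given a simple undirected graph $G=(V,E)$, with $n$ vertices and $m=\Omega(n)$ edges, and a set $S\subseteq V$ of \emph{active} vertices. A \emph{vertex update} inserts a vertex into $S$ or deletes one from it. An \emph{edge update} inserts an edge into $E$ or deletes one from it. A \emph{query} names $s,t\in S$ and asks whether they are connected in the induced subgraph $G[S]$.

Frigioni and Italiano \cite{FI} introduced the problem for planar graphs. For general graphs, Chan \cite{Chan} obtained amortized update time $O(m^{0.94})$, and Chan, P\v{a}tra\c{s}cu and Roditty \cite{CPR} lowered it to $\Ot(m^{2/3})$.\footnote{$\Ot(\cdot)$ suppresses factors polynomial in $\lg n=\log_2 n$. Space is counted in words of $\Theta(\lg n)$ bits.} Under the combinatorial 4-Clique hypothesis, this exponent is optimal for combinatorial algorithms \cite{JX}. In the worst case, Duan \cite{Duan} achieved $\Ot(m^{4/5})$ and Baswana et al.~\cite{BCCK} achieved $\Ot(\sqrt{mn})$, both deterministically. Duan and Zhang \cite{DZ} then reached $\Ot(m^{3/4})$ with randomization.

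When there are only edge updates, the problem is called dynamic graph connectivity, and much faster solutions exist. Poly-logarithmic update time is possible deterministically with amortization \cite{HLT}, and in the worst case with randomization \cite{KKM,GKKT}, recently even against an adaptive adversary \cite{MPY}. Duan and Zhang use two structures for this problem: the randomized one of Kapron, King and Mountjoy \cite{KKM}, and the deterministic $\Ot(\sqrt m)$-time one of Kejlberg-Rasmussen et al.~\cite{KKPT}.

\subsection{Our Results}

We prove the theorem of \cite{DZ} again, with all of its bounds. The original proof maintains the connected components of the active low-degree vertices. A component can be very large, so it is stored as a dynamic spanning tree, and its adjacencies are kept in search trees that can be split along the Euler tour.

Our observation is that the components are not needed. It suffices to partition the vertices into connected \emph{clusters} such that no two small clusters are adjacent. A cluster may therefore stop growing once its degrees sum to more than about $m^{1/4}$. Then it never has to be split, since we can afford to discard it and insert its vertices again. Table~\ref{tab} shows what this removes.

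\begin{table}[t]
\centering\small
\caption{Ingredients of the Two Proofs}\label{tab}
\begin{tabular}{p{0.22\textwidth}p{0.37\textwidth}p{0.28\textwidth}}
\hline
 & Duan and Zhang \cite{DZ} & This paper\\
\hline\hline
Degree classes & three & two\\
\hline
Low-degree part & dynamic spanning forest \cite{KKPT}, Euler-tour trees, order trees & greedy clusters\\
\hline
Adjacencies & subpath, path, sub-adjacency and adjacency trees & one neighbor set per small cluster\\
\hline
Final graph & dynamic connectivity \cite{KKM} & recomputed from XOR sketches (Appendix~\ref{app_sketch})\\
\hline
Changing $m$ & second copy built in the background & one extra vertex revisited per edge update\\
\hline
\end{tabular}
\end{table}

Several ideas are inherited. Classifying connected sets by their total degree, replacing the small ones by counters on pairs of neighbors, and scanning a small set at query time come from \cite{CPR}. From \cite{DZ}, which builds on \cite{Duan}, we take the route to linear space: complete graphs are built only on the vertices of degree above $\sqrt m$, active or not, and these are attached to one first neighbor of lower degree. Our clusters are in the spirit of Frederickson's restricted partitions of a bounded-degree spanning tree \cite{Fred}, although we keep no tree. The sketches are due to Ahn, Guha and McGregor \cite{AGM}, and refreshing a structure in round-robin order is a standard device. Our contribution is the cluster maintenance of Section~\ref{sec_clusters} and the short proof that it permits.

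\begin{thm}[Main Theorem, first proved in \cite{DZ}]\label{thm_main}
Dynamic subgraph connectivity can be solved in $O(m)$ space, with pre-processing time $\Ot(m^{5/4})$, worst-case time $\Ot(m^{3/4})$ per vertex or edge update, and worst-case time $\Ot(m^{1/4})$ per query. Here $m$ is the current number of edges of $G$. An answer ``yes'' is never wrong. For any prescribed constant $c$, each query is wrongly answered ``no'' with probability at most $n^{-c}$.
\end{thm}

As in \cite{KKM}, and hence in \cite{DZ}, the probability bound is for operation sequences that do not depend on the random bits. The sequence may have any length.

\section{Preliminaries}

Let $V=\{1,\dots,n\}$, where w.l.o.g.\ $n>16$. The adjacency lists of $G$ are kept in balanced search trees. Set
\[
\Delta=(m+n)^{1/4},
\]
so that $\Delta>2$ and $\Delta=\Theta(m^{1/4})$. (Without the convention $m=\Omega(n)$, all bounds hold with $m+n$ in place of $m$.) The \emph{volume} of $X\subseteq V$ is $\vol(X)=\sum_{v\in X}\deg(v)$. Degrees are always taken in $G$.

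Randomness enters only through the following form of graph sketching. Its short proof is included in Appendix~\ref{app_sketch}.

\begin{thm}[\cite{AGM}]\label{thm_sketch}
Let $G^*$ be a simple graph, initially empty, whose nodes have distinct names in $\{1,\dots,n\}$. Suppose we can test in $\Ot(1)$ time whether a pair of names is an edge. Write $N$ for the current number of nodes. There is a sketch of $O((N+1)\lg^2 n)$ words that supports the following in worst-case time.
\begin{itemize}
\item Insert or delete an edge or an isolated node, in $\Ot(1)$ time.
\item Compute a label for every node, in $\Ot(N+1)$ time. Nodes with equal labels are always connected. If $G^*$ does not depend on the random bits, then with probability at least $1-n^{-c}$ any two connected nodes get equal labels.
\end{itemize}
\end{thm}

In Section~\ref{sec_ds} the edge set is fixed, and so is $\Delta$. Edge updates are treated in Appendix~\ref{app_edge}.

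\section{The Data Structure}\label{sec_ds}

We first outline the plan. Contracting the clusters turns $G$ into a multigraph $\Gamma$. Replacing the small clusters of $\Gamma$ by artificial edges gives a graph $G^*$ with $O(\Delta^3)$ nodes, which we sketch. Updating a vertex of degree $O(\Delta^2)$ makes $O(\Delta^2)$ changes to $\Gamma$, and each of them makes $O(\Delta)$ changes to $G^*$. A vertex of higher degree stays in $\Gamma$ even while it is inactive, and is switched on and off directly in $G^*$. Either way an update costs $\Ot(\Delta^3)$.

\subsection{Clusters}\label{sec_clusters}

Let $C$ be the set of vertices of degree greater than $\Delta^2$. We maintain disjoint vertex sets called \emph{clusters}, each marked \emph{big} or \emph{small}. Their union is denoted by $U$. Between updates, $U=S\cup C$. The invariants are as follows; they have a slack of a factor $2$, which only Appendix~\ref{app_edge} needs.
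\begin{enumerate}[({I}1)]
\item Every cluster induces a connected subgraph of $G$. No edge joins two different small clusters. Every vertex of $C\cap U$ forms a big cluster by itself, called a \emph{$C$-cluster}.
\item Big clusters have volume at least $\Delta/2$. Small clusters have volume at most $2\Delta$. Clusters with more than one vertex have volume at most $6\Delta$.
\item The vertices in $C$ have degree at least $\Delta^2/2$, and the others have degree at most $2\Delta^2$.
\end{enumerate}
Since $\vol(V)\le 2\Delta^4$, there are at most $4\Delta^3$ big clusters, and $|C|\le 4\Delta^2$.

The multigraph $\Gamma$ has the clusters as its nodes, and one edge for each edge of $G$ that joins two different clusters. A \emph{change} of $\Gamma$ inserts or deletes one edge or one isolated node.

A cluster stores its vertex list and is named after one of its vertices. Each vertex of $U$ points to its cluster. We can \emph{create} or \emph{destroy} a cluster $K$ in $O(1+\vol(K))$ time by setting or clearing these pointers. In the same time, a scan of the edges at $K$ lists the resulting changes of $\Gamma$. Clusters are modified only by the next two procedures.

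\begin{itemize}
\item $\Add(v)$, for $v\notin U$: Set $X=\{v\}$ and scan the neighbors of $v$. Whenever $\vol(X)\le\Delta$ and the current neighbor lies in a small cluster, destroy that cluster and put its vertices into $X$. At the end, create the cluster $X$. Mark it big if $\vol(X)>\Delta$, and small otherwise.
\item $\Remove(v)$, for $v\in U$: Destroy the cluster $K$ that contains $v$. Then call $\Add(u)$ for each $u\in K\setminus\{v\}$ in turn.
\end{itemize}
Their net effect on $U$ is to insert and to delete $v$, respectively.

\begin{lem}\label{lem_cluster}
Both procedures preserve the invariants, and every cluster they create is a single vertex or has volume at most $3\Delta$. The running time and the number of changes of $\Gamma$ are $O(\Delta+\deg(v))$ for $\Add(v)$, and $O(\Delta^2+\deg(v))$ for $\Remove(v)$.
\end{lem}

\begin{proof}
We take the procedures one at a time.
\begin{itemize}
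\item $\Add(v)$: Every absorbed cluster is connected and adjacent to $v$, so $X$ is connected. If $X$ ends up small, then all small clusters adjacent to $v$ were absorbed. These had no small neighbors, so $X$ has none. No absorbed cluster meets $C$. If $v\in C$, then $\deg(v)\ge\Delta^2/2>\Delta$, so $X=\{v\}$ and $X$ is big. This gives (I1).

If anything was absorbed, then $\vol(X)\le\Delta$ held just before the last absorption, so $\vol(X)\le\Delta+2\Delta$ at the end. Together with the marking rule this gives (I2), and (I3) is not affected. The destroyed clusters are disjoint subsets of $X$, so the cost is $O(1+\vol(X))=O(\Delta+\deg(v))$.

\item $\Remove(v)$: Destroying a cluster violates no invariant, and neither does $\Add$. If $K=\{v\}$, the cost is $O(1+\deg(v))$. Otherwise $\vol(K)\le6\Delta$. Then $K$ has at most $6\Delta$ vertices, and each call to $\Add$ costs $O(\Delta)$.\qedhere
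\end{itemize}
\end{proof}

\subsection{Artificial Edges}

Order the big clusters so that the $C$-clusters come last, breaking ties by name. For a small cluster $K$, let $N(K)$ be its set of neighbors in $\Gamma$. By (I1) and (I2), it consists of at most $2\Delta$ big clusters. If $N(K)$ is not empty, call its first element the \emph{hub} of $K$. The \emph{artificial edges} of $K$ are the pairs $\{X,Y\}$ of distinct members of $N(K)$ such that
\begin{center}
one of $X,Y$ is the hub of $K$, or both are $C$-clusters.
\end{center}
For an unordered pair of distinct big clusters $X,Y$, let $D[X,Y]$ be the number of edges of $\Gamma$ between them, plus the number of small clusters that have $\{X,Y\}$ as an artificial edge.

We store the non-zero entries of $D$ in a balanced search tree. We also store each $N(K)$ in a balanced search tree, with the number of edges from $K$ to each member.

\begin{lem}\label{lem_D}
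$D$ has $O(m)$ non-zero entries. A change of $\Gamma$ alters $O(\Delta)$ entries of $D$, and the search trees can be updated in $\Ot(\Delta)$ time.
\end{lem}

\begin{proof}
There are at most $|C|^2=O(m)$ pairs of $C$-clusters. Any other non-zero entry $D[X,Y]$ can be charged to an edge of $\Gamma$: either an edge between $X$ and $Y$, or an edge from one of them to a small cluster whose hub is the other. No edge is charged twice.

An isolated node contributes nothing to $D$, and an edge between big clusters contributes to one entry. Inserting or deleting an edge between a small $K$ and a big $Y$ can alter $N(K)$ only by the element $Y$. Every artificial edge that $K$ gains or loses then contains $Y$, the old hub or the new hub. There are $O(\Delta)$ such pairs, and a scan of $N(K)$ finds them.
\end{proof}

\subsection{The Whole Structure}

A big cluster is \emph{off} if it is $\{v\}$ for some $v\in C\setminus S$, and \emph{on} otherwise. The simple graph $G^*$ is defined as follows.
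\begin{itemize}
\item Its nodes are the big clusters that are on.
\item Its edges are the pairs $\{X,Y\}$ of nodes with $D[X,Y]>0$.
\end{itemize}
We keep a list of these nodes and the sketch of Theorem~\ref{thm_sketch} for $G^*$. The edge test is a lookup in $D$. When an entry of $D$ between two nodes of $G^*$ becomes positive or drops to zero, we insert or delete that edge in the sketch. A cluster that is on enters or leaves $G^*$ when it enters or leaves $\Gamma$; at that moment it is isolated in both graphs. At the end of every update we recompute all the labels, in $\Ot(\Delta^3)$ time.

\begin{lem}\label{lem_conn}
Between updates, two nodes of $G^*$ are connected in $G^*$ if and only if they lie in the same component of $G[S]$.
\end{lem}

\begin{proof}
Let $\Gamma_S$ be $\Gamma$ without the clusters that are off. Since $U=S\cup C$, the nodes of $\Gamma_S$ partition $S$ into connected sets. So it suffices to compare $G^*$ with $\Gamma_S$.

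An edge of $G^*$ comes from an edge of $\Gamma_S$, or from a two-edge path of $\Gamma_S$ through a small cluster. Conversely, small clusters are never adjacent, so a path of $\Gamma_S$ between big clusters is made of steps $X,Y$ and $X,K,Y$, with $X,Y$ big and $K$ small. A step of the first kind is an edge of $G^*$. For a step of the second kind, let $Z$ be the hub of $K$. If $Z$ is a $C$-cluster, then so is every member of $N(K)$, and $\{X,Y\}$ is an edge of $G^*$. Otherwise $Z$ is on, and each of $X,Y$ equals $Z$ or is adjacent to $Z$ in $G^*$.
\end{proof}

\subsection{Update and Query}

\begin{lem}\label{lem_update}
If $\deg(v)=O(\Delta^2)$, then $\Add(v)$ and $\Remove(v)$ take $\Ot(\Delta^3)$ time, including the work on $D$ and the sketch. Every vertex update takes $\Ot(m^{3/4})$ worst-case time.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_cluster}, the call makes $O(\Delta^2)$ changes of $\Gamma$. By Lemma~\ref{lem_D} and Theorem~\ref{thm_sketch}, each change costs $\Ot(\Delta)$. This proves the first claim. For an update of a vertex $v$ there are two cases.
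\begin{itemize}
\item $v\notin C$: Call $\Add(v)$ or $\Remove(v)$. The first claim applies by (I3).
\item $v\in C$: The clusters and $D$ stay as they are, and the node $\{v\}$ enters or leaves $G^*$ with its edges. We find these edges by looking up $D[\{v\},Y]$ for each of the $O(\Delta^3)$ other nodes $Y$ of $G^*$.
\end{itemize}
With the new labels, both cases take $\Ot(\Delta^3)=\Ot(m^{3/4})$ time.
\end{proof}

To answer a query $s,t\in S$, find the clusters of $s$ and $t$. If they coincide, answer ``yes''. Otherwise, for each of the two that is a small cluster $K$, scan $N(K)$ and replace $K$ by a member that is on; if there is none, answer ``no''. We now hold two nodes of $G^*$, and answer ``yes'' exactly when their labels are equal.

\begin{lem}\label{lem_query}
A query takes $\Ot(m^{1/4})$ time. It is never wrongly answered ``yes'', and it is wrongly answered ``no'' with probability at most $n^{-c}$.
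\end{lem}

\begin{proof}
The time bound holds because $|N(K)|\le2\Delta$. The clusters of $s$ and $t$ are connected subsets of $S$, so the early ``yes'' is right. By (I1), a small cluster with no neighbor that is on is a whole component of $G[S]$, so the early ``no'' is right. A replacement stays within a component of $G[S]$. Hence in the remaining case, by Lemma~\ref{lem_conn}, $s$ and $t$ are connected exactly when the two nodes are connected in $G^*$. The graph $G^*$ is a deterministic function of the input and the updates, so Theorem~\ref{thm_sketch} gives both guarantees.
\end{proof}

Appendix~\ref{app_space} adds up the space and the pre-processing time, and Appendix~\ref{app_edge} handles edge updates. Lemmas~\ref{lem_update}, \ref{lem_query}, \ref{lem_space} and~\ref{lem_edge} together prove Theorem~\ref{thm_main}.

\appendix

\section{Graphs as XOR Sketches}\label{app_sketch}

The argument below is that of \cite{AGM}, with the XOR encoding of \cite{KKM} and pairwise independent sampling as in \cite{GKKT}. We repeat it only to be self-contained.

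\begin{proof}[Proof of Theorem~\ref{thm_sketch}]
Encode an edge by the names of its ends, smaller first, as a vector in $\mathbb{F}_2^b$ with $b=2\lceil\lg(n+1)\rceil$. Let $L=\lceil16(c+1)\ln n\rceil$. Choose independent uniformly random affine maps $h_1,\dots,h_L\colon\mathbb{F}_2^b\to\mathbb{F}_2^b$. Each takes $O(\lg n)$ words, and its values are uniform and pairwise independent. For every node $x$, every $r\le L$ and every $i\le b$, store the XOR $\sigma_{r,i}(x)$ of the edges $e$ at $x$ for which $h_r(e)$ begins with $i$ zeros. Inserting or deleting an edge affects only the values at its two ends. This gives the space and update bounds.

To compute the labels, start with every node in its own part and run $L$ rounds. In round $r$, compute $\bigoplus_{x\in P}\sigma_{r,i}(x)$ for every part $P$ and every $i$. Keep the results that pass the edge test, and merge the parts along all these edges by a graph search. A round takes $\Ot(N+1)$ time. The label of a node is its final part. Only true edges are used, so every part is connected.

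Call a part \emph{open} if some edge leaves it. Condition on $h_1,\dots,h_{r-1}$, which determine the parts at the start of round $r$. Let $P$ be an open part with $k$ leaving edges. As $1\le k\le n^2/4$, there is an $i\le b$ such that $p=2^{-i}$ satisfies $1/4<kp\le1/2$. The edges inside $P$ cancel in the XOR. So $P$ finds a leaving edge if exactly one of the $k$ edges has a hash value beginning with $i$ zeros. By pairwise independence, this has probability at least $kp(1-kp)\ge1/8$.

If there are $f$ open parts and $g$ of them find a leaving edge, then at most $f-g/2$ open parts remain. Thus each round multiplies the expected number of open parts by at most $15/16$. An open part remains after $L$ rounds with probability at most $n(15/16)^L\le n^{-c}$. If none remains, the parts are the components.
\end{proof}

\section{Space and Pre-processing}\label{app_space}

\begin{lem}\label{lem_space}
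The data structure occupies $O(m)$ words and can be built in $\Ot(m^{5/4})$ time.
\end{lem}

\begin{proof}
The graph, the clusters and the sets $N(K)$ take $O(m+n)$ words. So does $D$, by Lemma~\ref{lem_D}. The sketch takes $O(\Delta^3\lg^2n)=O(m)$ words.

To build the structure, compute $C$ and call $\Add(v)$ for every $v\in S\cup C$, maintaining only the clusters. By Lemma~\ref{lem_cluster} this takes $O(n\Delta+m)$ time. Then insert the nodes and edges of the resulting $\Gamma$ one at a time. These are at most $n+m$ changes, each of cost $\Ot(\Delta)$. Finally compute the labels. The total is $\Ot(m\Delta)=\Ot(m^{5/4})$.
\end{proof}

\section{Extension to Edge Updates}\label{app_edge}

An edge update alters two degrees and the value of $\Delta$. From now on $C$ is a stored set, which is only required to satisfy (I3); nothing more about it was used in Section~\ref{sec_ds}. An update of the edge $(u,v)$ \emph{visits} $u$, $v$ and one more vertex, which runs through $V$ cyclically from one edge update to the next. Let $R$ be the set of visited vertices, except those that are in $C$ and whose new degree exceeds the new value of $\Delta^2$.

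\begin{enumerate}[\bfseries Step 1]
\item Call $\Remove(x)$ for each $x\in R\cap U$.
\item Update $E$ and $\Delta$. If $u$ and $v$ are both in $U$, insert or delete the corresponding edge of $\Gamma$.
\item Put each $x\in R$ in $C$ if $\deg(x)>\Delta^2$, and outside $C$ otherwise.
\item Call $\Add(x)$ for each $x\in R\cap(S\cup C)$, and recompute the labels.
\end{enumerate}

\begin{lem}\label{lem_edge}
An edge update preserves the invariants, ends with $U=S\cup C$, and takes $\Ot(m^{3/4})$ worst-case time for the current value of $m$.
\end{lem}

\begin{proof}
Steps 1 and 4 preserve the invariants by Lemma~\ref{lem_cluster}, and Step 4 restores $U=S\cup C$. So it suffices to check the invariants after Step 3.

Call a moment \emph{recent} if $E$ has been updated at most $n$ times since. Every vertex has a recent visit, if we count the pre-processing as a visit to all vertices. The quantity $\Delta^4=m+n$ is always at least $n$, and it moves by one per edge update. Hence recent values of $\Delta$ and $\Delta^2$ are within a factor $2$ of the current ones.

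\begin{itemize}
\item (I1): An end of the edge that is still in $U$ at Step 2 is not in $R$, so it is a $C$-cluster. Thus the edge touches no other cluster. Step 3 concerns only vertices outside $U$.
\item (I3): After Step 3 of the last visit to $x$ (or after the pre-processing), $x$ was in $C$ exactly if $\deg(x)$ exceeded the value of $\Delta^2$ at that recent moment. Neither the degree of $x$ nor its membership in $C$ has changed since.
\item (I2): For $C$-clusters this follows from (I3). Any other cluster is destroyed in Step 1 as soon as one of its vertices is visited. So it was created at a recent moment, and has kept its volume. Let $\Delta'$ be the value of $\Delta$ at that moment. The volume is greater than $\Delta'\ge\Delta/2$ if the cluster is big, and at most $\Delta'\le2\Delta$ if it is small. If the cluster has more than one vertex, the volume is at most $3\Delta'\le6\Delta$ by Lemma~\ref{lem_cluster}.
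\end{itemize}

Each of the at most three vertices of $R$ has degree $O(\Delta^2)$: by (I3) if it was outside $C$, and by the definition of $R$ otherwise. So Steps 1 and 4 take $\Ot(\Delta^3)$ time by Lemma~\ref{lem_update}. Steps 2 and 3 take $\Ot(\Delta)$ time by Lemma~\ref{lem_D}.
\end{proof}

\end{document}
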